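\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Pure pairs with a linear side: excluding a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott, Seymour and Spirkl proved that if $H$ has congestion at most $c/(9+15c)$, then every graph on $n\ge2$ vertices with no induced copy of $H$ or its complement has two disjoint sets of $\Omega(n^{1-c})$ vertices, complete or anticomplete to each other. They asked whether one of the sets can be given linear size when the congestion is small enough.

We show that it can, and that congestion at most $c/(4+17c)$ suffices. The constant $4$ cannot be replaced by anything less than $2$. For cycles, and for subdivisions of arbitrary multigraphs, we find the length that is needed to within an additive constant.
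\end{abstract}

\section{Introduction}

Our graphs are finite and simple; multigraphs may have loops and parallel edges. We write $|G|$ for the number of vertices of $G$, and $\overline G$ for its complement. Two sets of vertices are {\em anticomplete} if they are disjoint and no edge joins them, and {\em complete} if they are disjoint and all edges between them are present. In either case they form a {\em pure pair}. We write $N(A)$ for the set of vertices with a neighbour in $A$, and say that $A$ {\em covers} $B$ if $B\subseteq N(A)$. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.

Which excluded graphs force a pure pair of nearly linear size? Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} showed that for forests nothing need be lost:

\begin{thm}\label{forest}
If $H$ is a forest, there exists $\eps>0$ such that every $H$-free, $\overline H$-free graph $G$ with $|G|>1$ has a pure pair $A,B$ with $|A|,|B|\ge\eps|G|$.
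\end{thm}

In general the loss is governed by the {\em congestion} of $H$. This is the largest value of $(|E(J)|-|J|+1)/|E(J)|$ over subgraphs $J$ of $H$ with $E(J)\ne\emptyset$, and is zero if $H$ is edgeless. Scott, Seymour and Spirkl~\cite[1.4 and 1.5]{pure8} proved:

\begin{thm}\label{old}
Let $c>0$. If $H$ or $\overline H$ has congestion at most $c/(9+15c)$, there exists $\eps>0$ such that every $H$-free, $\overline H$-free graph $G$ with $|G|>1$ has a pure pair $A,B$ with $|A|,|B|\ge\eps|G|^{1-c}$. If both have congestion greater than $c$, no such $\eps$ exists.
\end{thm}

Call $H$ {\em $c$-good} if there exists $\eps>0$ such that every $H$-free, $\overline H$-free graph $G$ with $|G|>1$ has a pure pair $A,B$ with
$$|A|\ge\eps|G|\quad\text{and}\quad|B|\ge\eps|G|^{1-c}.$$
It was left open in~\cite[1.6]{pure8} whether, for each $c>0$, all graphs of sufficiently small congestion are $c$-good. The same authors had proved this for long subdivisions~\cite{pure5}:

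\begin{thm}\label{oldsub}
Let $1/c$ be a positive integer. If $H$ is obtained by subdividing a multigraph so that every edge becomes a path or cycle of length at least $4/c+5$, then $H$ is $c$-good.
\end{thm}

For a single cycle, length $3/c+3$ is enough~\cite[8.2]{pure8}. Pure pairs with one linear side are also obtained in~\cite{pure7}, for excluded ordered bipartite forests, and in~\cite{pure3}, for sparse graphs excluding an ``almost-bipartite'' graph. In the latter the other side has size only a small power of $|G|$.

Our main result answers the question of~\cite{pure8}. It strengthens the conclusion of \ref{old} and, for every $c<1$, weakens the hypothesis.

\begin{thm}\label{main}
Let $0<c<1$. If $H$ or $\overline H$ has congestion at most $\frac{c}{4+17c}$, then $H$ is $c$-good.
\end{thm}

The same proof improves \ref{oldsub}:

\begin{thm}\label{sub}
Let $0<c<1$. Let $H$ be obtained by subdividing a multigraph so that every loop becomes a cycle of length at least $2/c+8$, and every other edge becomes a path of length at least $1/c+6$. Then $H$ is $c$-good.
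\end{thm}

Both lengths in \ref{sub} are best possible apart from the additive constants. For the second, join two vertices by $t$ paths of length $b$, where $2\le b<1/c$. This graph has congestion at least $(t-1)/(tb)$, and its complement contains $K_t$. So for large $t$ it is not $c$-good, by \ref{old}. For the first we have:

\begin{thm}\label{converse}
If $\ell\ge5$ is odd and $0<c<2/\ell$, then the cycle $C_\ell$ is not $c$-good.
\end{thm}
\Proof Alon and Kahale~\cite{AK} (see also~\cite{KS}) constructed, for infinitely many $n$, a $d$-regular graph on $n$ vertices with no odd cycle of length at most $\ell$, where $d=\Theta(n^{2/\ell})$ and every eigenvalue but the largest has absolute value $O(\sqrt d)$. This graph is $C_\ell$-free. It is also $\overline{C_\ell}$-free, since $\overline{C_\ell}$ is either $C_5$ or has a triangle. Let $A,B$ be a pure pair with $|A|=\Omega(n)$ and $B\ne\emptyset$. Since $d=o(n)$, it is anticomplete. The expander mixing lemma then gives $|A||B|=O(n^2/d)$, so $|B|=O(n^{1-2/\ell})=o(n^{1-c})$. This proves \ref{converse}.\bbox

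Since $C_\ell$ has congestion $1/\ell$, the bound in \ref{main} cannot be raised to $c/(2-2c)$ for any $c<2/5$. Thus the best constant in place of $4$ lies between $2$ and $4$. We have not determined it, and the following remains open:

\begin{thm}
{\bf Question:} Does \ref{main} hold with a bound of the form $(1/2-o(1))c$ as $c\to0$?
\end{thm}

\section{Reduction to the sparse case}

As in~\cite{pure8}, $G$ is {\em $\eps$-sparse} if its maximum degree is less than $\eps|G|$, and {\em $(a,b)$-coherent} if it has no anticomplete sets $A,B$ with $|A|\ge a$ and $|B|\ge b$. Call $H$ {\em $c$-unavoidable} if, for some $\eps>0$, no $\eps$-sparse $(\eps|G|,\eps|G|^{1-c})$-coherent graph $G$ with $|G|>1$ is $H$-free. We use R\"odl's theorem~\cite{rodl}, in the following form:

\begin{thm}\label{rodl}
For every $H$ and $\eta>0$ there exists $\delta>0$ such that every $H$-free graph $G$ has a set $X$ of at least $\delta|G|$ vertices for which $G[X]$ or $\overline G[X]$ is $\eta$-sparse.
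\end{thm}

\begin{thm}\label{reduce}
Let $0<c<1$. If $H$ is $c$-unavoidable, then $H$ and $\overline H$ are $c$-good.
\end{thm}
\Proof Let $\eta\le1$ show that $H$ is $c$-unavoidable, take $\delta\le1$ from \ref{rodl}, and put $\eps=\eta\delta$. Let $G$ be $H$-free and $\overline H$-free, with $|G|>1$. If $|G|\le1/\eps$, any two vertices give the required pair. Otherwise the set $X$ of \ref{rodl} has $|X|>1$. Both $G[X]$ and $\overline G[X]$ are $H$-free, so the one that is $\eta$-sparse has anticomplete sets of sizes at least $\eta|X|\ge\eps|G|$ and $\eta|X|^{1-c}\ge\eps|G|^{1-c}$. This proves \ref{reduce}.\bbox

\section{Congestion}

When we {\em add a path} between two vertices, its internal vertices are new. Its ends may be equal, in which case we add a cycle. For an integer $s\ge2$, a graph is {\em $s$-buildable} if it can be made from one-vertex graphs by these operations:
\begin{itemize}
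\item attach a leaf;
\item add a path of length at least $2s+6$;
\item take the disjoint union of two graphs, and add any number of paths of length at least $s+5$, each with one end in each graph.
\end{itemize}
The first two operations, and the count below, come from~\cite[Section 3]{pure8}. The third operation is what allows the paths to be shorter.

\begin{thm}\label{build}
Every non-null graph of congestion at most $1/(4s+13)$ is $s$-buildable.
\end{thm}
\Proof Let $H$ be a smallest counterexample. Then $H$ is connected and has minimum degree at least two. It is not a cycle, since such a cycle would have length at least $4s+13$. So $H$ is a subdivision of a multigraph $M$ of minimum degree at least three. Let $\rho=|E(M)|-|M|+1=|E(H)|-|H|+1$. Since $|E(M)|\ge3|M|/2$, we have $|M|<2\rho$.

Give each edge of $M$ the length of the corresponding path or cycle of $H$. By minimality, $H$ does not arise from the second operation, so every length is at most $2s+5$. Nor does it arise from the third, so every cut of $M$ contains an edge of length at most $s+4$. Hence $M$ has a spanning tree of such edges, and
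$$|E(H)|\le(|M|-1)(s+4)+\rho(2s+5)<(4s+13)\rho.$$
But the congestion of $H$ is at least $\rho/|E(H)|$, a contradiction. This proves \ref{build}.\bbox

The rest of the paper proves:

\begin{thm}\label{key}
Let $s\ge2$ be an integer and $1/s<c<1$. Every $s$-buildable graph is $c$-unavoidable.
\end{thm}

\noindent{\bf Proof of \ref{main} and \ref{sub}, assuming \ref{key}.\ \ }
Let $s=\lfloor1/c\rfloor+1$. Then $4s+13\le4/c+17$, so \ref{main} follows from \ref{build}, \ref{key} and \ref{reduce}. Also $s+5\le1/c+6$ and $2s+6\le2/c+8$. So the graph in \ref{sub} is $s$-buildable: add the vertices of the multigraph one at a time by the third operation, and then the loops by the second. Now apply \ref{key} and \ref{reduce}.\bbox

\section{Sequences of graphs, and a proof sketch}

From now on $s$ and $c$ are fixed, and we suppose that \ref{key} fails for some graph $H$. For each $m\ge2$ there is then an $H$-free graph $G_m$ with $|G_m|>1$ that is $(1/m)$-sparse and $(|G_m|/m,|G_m|^{1-c}/m)$-coherent. We have $|G_m|>m$, since otherwise $G_m$ is edgeless and any two vertices violate coherence.

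To avoid long chains of constants we treat the whole sequence at once. Fix a nonprincipal ultrafilter on the set of indices. The graph $G$, the number $n=|G|$, and all other sets and numbers are sequences, unless they are called {\em fixed} or {\em constant}. A statement holds if the set of indices where it holds is in the ultrafilter, and $O,o,\Omega$ are read in the same way. We use two routine principles.
\begin{itemize}
\item {\em Diagonalizing.} Let $C(\gamma)$ be a condition on the individual graphs. If it holds for every fixed $\gamma>0$, then it holds for some $\gamma=o(1)$. (At index $m$, take $\gamma=1/j$ with $j\le m$ largest such that $C(1/j)$ holds.)
\item {\em Uniformity.} An estimate that holds for every sequence of choices from given finite sets holds uniformly over those choices. (Apply it to the sequence of worst choices.)
\end{itemize}
A set is {\em linear} if it has size $\Omega(n)$, and {\em large} if it has size $n^{1-o(1)}$.

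Here is the plan. Section 5 finds a family of nested sets in which the degrees that matter are all close to one number $\Delta$. We then follow the construction of $H$. Each vertex that we embed carries ``witnesses'', which are bounded sets certifying that it still has nearly $\Delta$ usable neighbours.

To add long paths we grow a ``port'' from a vertex. This is a large set reached by short induced paths, much like the base of a levelling in~\cite{pure8}. We grow from many copies simultaneously, and at each step keep only about an $n^{-1/s}$ fraction of what we have. That is still enough to apply coherence, and after $s$ steps only one copy is left. Finally, two large sets can be joined by a path of length one or two. We cannot choose which, so each vertex of a port is reached by paths of two consecutive lengths.

\section{Hierarchies}

A {\em hierarchy of breadth $K$} is a rooted tree, with all leaves at the same depth, whose nodes are subsets of $V(G)$ arranged as follows. Each non-leaf node $Y$ includes disjoint sets $B_1,\dots,B_K$, its {\em blocks}. Each of $B_1,\dots,B_{K-1}$ is partitioned into {\em pieces}. There is one child $Y_P$ of $Y$ for each piece $P$, and $Y_P\subseteq B_{i+1}$ when $P\subseteq B_i$.

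A node is {\em below} $Y$ if it is $Y$ or a descendant of $Y$. The {\em height} of $Y$ is its distance from the leaves below it. A set $F$ is {\em thin for $Y$} if $|F\cap B|=o(|B|)$, uniformly over the blocks $B$ of the nodes below $Y$.

The next result is a relative of the ``shrink-resistance'' used in~\cite{pure6,pure7}.

\begin{thm}\label{hier}
After passing to a subsequence (with an ultrafilter on its indices), there are a constant $\alpha\in[0,1]$, numbers $\eps=o(1)$ and $\Delta=n^{\alpha+o(1)}$ with $\eps\ge1/\log n$ and $1\le\Delta\le\eps n$, and a hierarchy with $n^{o(1)}$ nodes, whose breadth and height both equal some $K\to\infty$, such that:
\begin{itemize}
\item[(a)] $G$ is $\eps$-sparse and $(\eps n,n^{1-c})$-coherent;
\item[(b)] every block has at least $\eps^{1/4}n$ vertices, and every piece is large;
\item[(c)] every vertex of a piece $P$ has at most $\Delta$ neighbours in $Y_P$;
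\item[(d)] if $X$ is a large subset of a piece $P$, then every vertex of $Y_P$, outside some set that is thin for $Y_P$, has at least $\Delta n^{-o(1)}$ neighbours in $X$.
\end{itemize}
\end{thm}
\Proof Let $A,B$ be disjoint linear sets and $j\ge1$ a fixed integer. Let $f_j(A,B)$ be the infimum of the constants $a$ for which there are $X\subseteq A$ with $|X|\ge n^{1-c/j}$, and a linear $Y\subseteq B$, such that every vertex of $X$ has at most $n^a$ neighbours in $Y$. By coherence, $0\le f_1\le f_2\le\dots\le1$. Shrinking $A$ or $B$ cannot decrease $f_j$.

Fix $k\ge1$. Call $(A,B)$ {\em stable} if passing to linear subsets cannot increase any of $f_1,\dots,f_k$ by more than $1/k$. Its {\em type} is the vector $(\lfloor kf_j(A,B)\rfloor/k:1\le j\le k)$. Every linear set includes a stable pair, since such an increase can occur only boundedly often. There are finitely many types, and if some linear subset has no stable pair of a given type, we can pass to that subset. So there are a linear set $V_k$ and a type $(a_{k,1},\dots,a_{k,k})$ such that every linear subset of $V_k$ includes a stable pair of this type. Such a pair, and every pair of linear subsets of it, satisfies
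$$a_{k,j}\le f_j\le a_{k,j}+2/k\qquad(1\le j\le k).$$

Restrict $k$ to a subsequence along which $a_{k,j}$ converges for every $j$, say to $a_j$. The $a_j$ are nondecreasing; let $\alpha$ be their limit. Choose $j=j(k)$ with $4\le j\le k$, tending to infinity so slowly that $a_{k,j}\to\alpha$. Put $K=\lfloor\sqrt j\rfloor$.

Again fix $k$. Call a hierarchy of breadth $K$ {\em regular} if each piece $P$ satisfies:
\begin{itemize}
\item $|P|\ge n^{1-c/j}$, and each vertex of $P$ has at most $n^{a_{k,j}+3/k}$ neighbours in $Y_P$;
\item for $1\le i\le k$ and every $X\subseteq P$ with $|X|\ge2n^{1-c/i}$, the vertices with fewer than $n^{a_{k,i}-2/i}$ neighbours in $X$ make up at most a fraction $1/k$ of each block of each node below $Y_P$.
\end{itemize}

\claim{1}{For each fixed $d\ge0$, every linear $Y\subseteq V_k$ is the root of a regular hierarchy of height $d$ whose smallest block is linear.}

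We use induction on $d$, the case $d=0$ being trivial. Choose stable pairs $(A_t,C_t)$ of the selected type for $1\le t<K$, the first inside $Y$ and each later one inside $C_{t-1}$. Put $B_K=C_{K-1}$.

For $t=K-1,\dots,1$ in turn, suppose that we have a linear set $B_{t+1}\subseteq C_t$. Let $A'\subseteq A_t$ with $|A'|\ge|A_t|/2$. Since $f_j(A',B_{t+1})\le a_{k,j}+2/k$, there are $P\subseteq A'$ and a linear $Y_P\subseteq B_{t+1}$ satisfying the first bullet. By induction, $Y_P$ is the root of a regular hierarchy of height $d-1$. By uniformity, all its blocks can be taken to have size at least $\xi n$, for a constant $\xi>0$ independent of $A'$. So we can remove such pieces from $A_t$ until at least half of it is used. Let $B_t$ be their union.

Suppose that one of these pieces violates the second bullet, for some $i$ and $X$. Then each vertex of some linear set $Y'\subseteq C_t$ has fewer than $n^{a_{k,i}-2/i}$ neighbours in $X$. Counting edges, at least half the vertices of $X$ have at most $n^{a_{k,i}-2/i+c/i}$ neighbours in $Y'$. Hence $f_i(A_t,C_t)<a_{k,i}$, a contradiction. This proves (1).

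\medskip
Apply (1) with $Y=V_k$ and $d=K$. Let the blocks have size at least $\xi n$, where $\xi>0$ is constant, and put $\eps=\min(\xi^4,1/k)$. Select one index $m=m(k)$ for which this hierarchy exists, so large that $m,\log n\ge1/\eps$. These graphs, indexed by $k$, form our subsequence. Put $\Delta=\min(n^{a_{k,j}+3/k},\eps n)$.

Each node has at most $n^{c/j}$ children, so there are at most $(K+1)n^{cK/j}=n^{o(1)}$ nodes. Statements (a), (b) and (c) are immediate. For (d), let $\gamma>0$ be fixed and choose $i$ with $a_i-2/i>\alpha-\gamma$. The second bullet gives (d) with $\Delta n^{-\gamma}$ in place of $\Delta n^{-o(1)}$ and with exceptional fraction $1/k$. Now diagonalize. This proves \ref{hier}.\bbox

\section{Covering}

We keep the notation of \ref{hier}. Henceforth a {\em node} means one whose height tends to infinity; its children are again nodes. A set is {\em above} a node $Y$ if it is contained in the union of the pieces $P$ such that $Y$ is below $Y_P$. There are at most $K=n^{o(1)}$ such pieces. So a vertex above $Y$ is not in $Y$ and has at most $\Delta$ neighbours in $Y$, and the conclusion of \ref{hier}(d) holds in $Y$ for every large set above $Y$.

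Put $r=\lceil\eps n/\Delta\rceil$, so that $\eps n\le r\Delta\le2\eps n$. A set is {\em light} if it has size $O(r)$.

Our constructions keep a {\em current node} $Y$ and a set $F$ of {\em forbidden} vertices that is thin for $Y$. {\em New} vertices are taken from $P\setminus F$, for a piece $P$ of $Y$, after which $Y$ is replaced by $Y_P$. Thus everything chosen so far is above the current node. By \ref{hier}(b), we may at any time {\em forbid} (add to $F$) a set of size $O(\sqrt\eps\,n)$. In particular we may forbid $N(Z)$ whenever $Z$ is light and above $Y$, since only $N(Z)\cap Y$ matters.

\begin{thm}\label{cover}
Let $X_1,X_2$ be large sets above $Y$, possibly equal. There are a piece $P$ of $Y$, a large set $X\subseteq P\setminus F$, and light sets $R_1\subseteq X_1$ and $R_2\subseteq X_2$ that both cover $X$. Moreover, each vertex of $X$ has at least $\Delta n^{-o(1)}$ neighbours in $X_1$.
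\end{thm}
\Proof Forbid the exceptional sets that \ref{hier}(d) gives for $X_1$ and $X_2$. Since $F$ is thin, some piece $P$ of $Y$ has $|P\setminus F|\ge|P|/2$. Let $R_i$ consist of $r$ independent random vertices of $X_i$. Since $r\Delta=n^{1-o(1)}$, each vertex of $P\setminus F$ has a neighbour in both $R_1$ and $R_2$ with probability at least $n^{-o(1)}$. Taking expectations proves \ref{cover}.\bbox

We also need to cover from sets that are not large. The argument adapts the selective covering of~\cite[7.1]{pure8}.

\begin{thm}\label{selective}
Let $X$ be above $Y$, with $|X|>Kn^{1-c}$. There are a piece $P$ of $Y$ and a set $R\subseteq X$ such that $R$ covers a large subset of $P\setminus F$, and $N(R)$ is thin for $Y_P$.
\end{thm}
\Proof Let $B_1,\dots,B_K$ be the blocks of $Y$. Start with empty sets $M$ and $R_i,C_i$ $(1\le i<K)$, and repeat the following while $|M|<\eps n$. Each $B_i\setminus(F\cup M)$ has at least $\eps n$ vertices, so by coherence some $v\in X$ has a neighbour in all of these sets. Let $N_i$ be its set of neighbours in $B_i\setminus(F\cup M)$. As $1\le|N_i|\le n$, some $i<K$ satisfies $|N_{i+1}|\le n^{1/(K-1)}|N_i|$. Add $v$ to $R_i$, add $N_i$ to $C_i$, and add $N_i\cup N_{i+1}$ to $M$.

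At the end, $\eps n\le|M|\le2\eps n$ and $\sum_i|C_i|\ge|M|/(1+n^{1/(K-1)})$. There are $n^{o(1)}$ pieces, so $C_i\cap P$ is large for some $i$ and some piece $P\subseteq B_i$. Now $R_i$ covers $C_i$, and $N(R_i)\cap B_{i+1}\subseteq F\cup M$. Taking $R=R_i$ proves \ref{selective}.\bbox

\begin{thm}\label{shrink}
Let $X$ be large and $Z$ light, and for $v\in X$ let $T(v)\subseteq Z$ have bounded size. For every positive integer $b=n^{o(1)}$ there is a large $X'\subseteq X$ with $|\bigcup_{v\in X'}T(v)|=O(\lceil r/b\rceil)$.
\end{thm}
\Proof Split $Z$ into $b$ parts of nearly equal size. Each $T(v)$ meets boundedly many parts, so there are only $n^{o(1)}$ possibilities for the set of parts that it meets. Taking the most frequent proves \ref{shrink}.\bbox

\section{Witnesses}

Let $h\ge1$ and $\gamma>0$ be fixed. An {\em $(h,\gamma)$-witness} for a vertex $v$ is a set $W$ of at most $\lceil(h+1)/\gamma\rceil$ vertices, together with a set $S$ called its {\em star}, such that $W\subseteq S\subseteq N(\{v\})$ and $|S|\le\Delta$, and:
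\begin{quote}
if $Q$ is anticomplete to $W$ and $|Q|\le h$, then at least $\Delta n^{-\gamma}$ vertices of $S$ are anticomplete to $Q$.
\end{quote}
We find witnesses by a form of dependent random choice~\cite{FS}.

\begin{thm}\label{witness}
Let $X$ be a large set above $Y$. There are a piece $P$ of $Y$, a light set $Z\subseteq P\setminus F$, and a large $X'\subseteq X$, such that each $v\in X'$ has an $(h,\gamma)$-witness contained in $Z$, with star contained in $P\setminus F$.
\end{thm}
\Proof By \ref{cover} there are a piece $P$ and a large $P'\subseteq P\setminus F$ with at least $\Delta n^{1-o(1)}$ edges between $X$ and $P'$. For $v\in X$, let $S_v$ be its set of neighbours in $P'$. Since $|S_v|\le\Delta$, there is a large set of vertices $v\in X$ with $|S_v|\ge\Delta n^{-o(1)}$. Consider one of them.

Let $t=\lceil(h+1)/\gamma\rceil$. Take $t$ independent sequences, each of $r$ independent random vertices of $P'$, and let $Z$ be the set of all their terms. With probability at least $n^{-o(1)}$, every sequence meets $S_v$. Condition on this, and let $W$ consist of the first term in $S_v$ of each sequence. These $t$ terms are independent and uniform in $S_v$.

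If fewer than $\Delta n^{-\gamma}$ vertices of $S_v$ are anticomplete to a set $Q$, then $W$ is anticomplete to $Q$ with probability at most $n^{-\gamma t+o(1)}$. There are at most $(n+1)^h$ sets $Q$ to consider, so $W$ is a witness with star $S_v$, with conditional probability $1-o(1)$. Taking expectations proves \ref{witness}.\bbox

Let $\cD$ be a fixed finite list of pairs $(h,\gamma)$. A {\em $\cD$-copy} of a graph $J$ is an induced copy of $J$ in $G$, together with a witness for each vertex $v$ of the copy and each term of $\cD$. We require each witness to be anticomplete to all the others, and to all vertices of the copy except its own vertex $v$. We use the same names for vertices of $J$ and their images.

The {\em body} consists of the vertices of the copy and of the witnesses; its size is bounded in terms of $J$ and $\cD$. A $\cD$-copy {\em lies} in a set, or above a node, if its body and all its stars do. A {\em free neighbour} of a vertex $x$ of the copy is a vertex outside the body whose only neighbour in the body is $x$.

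We say that $J$ is {\em available} if, for every $\cD$, every node $Y$ and every $F$ thin for $Y$, some $\cD$-copy of $J$ lies in $Y\setminus F$ and above a node below $Y$. Our aim is to show that $H$ is available.

To {\em dress} a large set $X$ above the current node, we apply \ref{witness} once for each term of $\cD$, each time replacing $X$ by $X'$ and forbidding $N(Z)$. Every vertex left in $X$ then has the witnesses that $\cD$ requires. They are pairwise anticomplete, they lie in a light set, and all later new vertices are anticomplete to them.

The next result passes from one copy to many. We shall apply it to several kinds of object.

\begin{thm}\label{family}
Suppose that for each $\gamma>0$ certain objects in $G$ are designated {\em $\gamma$-items}, and that each $\gamma$-item $I$ includes a set $S(I)$ with $\Delta n^{-\gamma}\le|S(I)|\le\Delta$. Let $Y$ be a node. Suppose that for every fixed $\gamma$ and every $F'$ thin for $Y$, some $\gamma$-item $I$ lies above a node below $Y$ and has $S(I)\cap F'=\emptyset$.

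Then for some $\gamma=o(1)$ there is a family of at most $r$ $\gamma$-items, all above the same node below $Y$, whose sets $S(I)$ are pairwise disjoint and have a large union.
\end{thm}
\Proof Fix $\gamma$. Every set $F'$ of size at most $r\Delta$ is thin. By uniformity, for every such $F'$ there is an item with $S(I)\cap F'=\emptyset$ above a node of height at least some common bound tending to infinity. So we can greedily choose $r$ items with disjoint sets $S(I)$. There are $n^{o(1)}$ nodes, so $rn^{-o(1)}$ of these items lie above the same node, of height at least $1/\gamma$. Their sets have a union of size at least $n^{1-2\gamma}$. Diagonalizing proves \ref{family}.\bbox

\begin{thm}\label{free}
Let $J$ be available and $x\in V(J)$. For all $\cD,Y,F$ there are a large set $X$ and at most $r$ $\cD$-copies of $J$, all lying in $Y\setminus F$ and above one node below $Y$, such that each vertex of $X$ is a free neighbour of $x$ in one of the copies.
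\end{thm}
\Proof A $\gamma$-item is a $\cD$-copy with a set of between $\Delta n^{-\gamma}$ and $\Delta$ free neighbours of $x$, all lying in $Y\setminus F$. To obtain one, append to $\cD$ a term $(h,\gamma)$, where $h$ bounds the size of the body of a $\cD$-copy of $J$, and take a copy for the longer list in $Y\setminus(F\cup F')$. The extra witness for $x$ supplies the free neighbours, and we then discard all the extra witnesses. Applying \ref{family} proves \ref{free}.\bbox

\begin{thm}\label{leaf}
The one-vertex graph is available. Attaching a leaf and taking a disjoint union both preserve availability.
\end{thm}
\Proof For one vertex, take a piece $P$ with $P\setminus F$ large, and dress $P\setminus F$. For a leaf at $x$, apply \ref{free}, forbid the neighbours of the bodies of the copies, dress $X$, and choose any remaining vertex of $X$. For a disjoint union, find the first copy, forbid the neighbours of its body, and find the second. This proves \ref{leaf}.\bbox

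\begin{thm}\label{join}
Let $X,X'$ be disjoint large sets above $Y$. Then there exist $v\in X$ and $v'\in X'$ such that either $v,v'$ are adjacent, or they have a new common neighbour $z$ for which there are new witnesses as required by $\cD$, anticomplete to each other and to $\{v,v'\}$.
\end{thm}
\Proof Take $R_1,R_2$ from \ref{cover} applied to $X,X'$. Forbid $N(R_1\cup R_2)$, dress the set that they cover, and choose $z$ in it, with neighbours $v\in R_1$ and $v'\in R_2$. This proves \ref{join}.\bbox

\section{Ports}

Let $x$ be a vertex of a $\cD$-copy of $J$. A {\em tail} of length $\ell$ at $x$ extends it to a $\cD$-copy of the graph obtained from $J$ by attaching a pendant path of length $\ell$ at $x$. A {\em port} of length $\ell$ at $x$ consists of a set $X$, its {\em front}, and for each $v\in X$ two tails at $x$ ending at $v$, of lengths $\ell$ and $\ell+1$. Let $T(v)$ be the set of vertices other than $v$ that these two tails add to the body. The {\em interior} of the port is $\bigcup_{v\in X}T(v)$.

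The two lengths are produced as follows.

\begin{thm}\label{fork}
Let $X$ be a large set above $Y$. We can choose a large set $A$ of new vertices and, for each $v\in A$, induced paths $uv$ and $u'wv$, where $u,u'\in X$ and $w$ is new. There are new witnesses that make each of these paths a $\cD$-copy, except that $u,u'$ receive none. All the vertices $u,u',w$ and all the witnesses lie in one light set.
\end{thm}
\Proof By \ref{cover}, some light $R\subseteq X$ covers a large set $X'$ of new vertices. Forbid $N(R)$ and dress $X'$. By \ref{cover} again, there are light sets $R_1\subseteq X$ and $R_2\subseteq X'$ that both cover a large set $A$ of new vertices. Forbid $N(R_1\cup R_2)$ and dress $A$. Choosing $u\in R_1$, $w\in R_2$ and $u'\in R$ proves \ref{fork}.\bbox

Ports on the same copy, with fronts $X_1,\dots,X_p$ and interiors $Z_1,\dots,Z_p$, are {\em compatible} if:
\begin{itemize}
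\item for $i\ne j$, $X_i\cap X_j=\emptyset$, and $Z_i$ is anticomplete to $Z_j\cup X_j$;
\item for $i<j$, every vertex of $X_i$ has at most $\Delta$ neighbours in $X_j$.
\end{itemize}
The following is the central step of the proof. Note that if $\alpha<1$ then $r$ is at least a fixed positive power of $n$.

\begin{thm}\label{ports}
Suppose that $\alpha<1$. Let $J$ be available, and let $x_1,\dots,x_p\in V(J)$, not necessarily distinct. For all $\cD,Y,F$ there is a $\cD$-copy of $J$ with compatible ports of length $s+2$ at $x_1,\dots,x_p$, with large fronts and with interiors of size at most $r$, all lying in $Y\setminus F$ and above one node below $Y$.
\end{thm}
\Proof We use induction on $p$; the case $p=0$ is the definition of availability. A vertex {\em spares} a front vertex $v$ if it is anticomplete to $T(v)\cup\{v\}$. Let $h$ be a constant bounding the size of the body of a $\cD$-copy of $J$ together with $p$ sets of the form $T(v)\cup\{v\}$.

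A $\gamma$-item $I$ consists of the following, all lying in $Y\setminus F$:
\begin{itemize}
\item a $\cD$-copy of $J$ with compatible ports of length $s+2$ at $x_1,\dots,x_{p-1}$, with interiors of size at most $r$;
\item a set $S(I)$ of between $\Delta n^{-\gamma}$ and $\Delta$ free neighbours of $x_p$, each sparing at least $n^{1-\gamma}$ vertices of each front.
\end{itemize}

\claim{1}{These items satisfy the hypothesis of \ref{family}.}

Apply the inductive hypothesis with $(h,\gamma/2)$ appended to $\cD$ and with $F\cup F'$ forbidden. Discard the extra witnesses, but remember the one for $x_p$, with star $S$ say. Choose a random vertex from each front. For every outcome, at least $\Delta n^{-\gamma/2}$ vertices of $S$ are free neighbours of $x_p$ and spare all the chosen vertices. Since $|S|\le\Delta$, at least $\Delta n^{-\gamma/2}/2$ vertices of $S$ have this property with probability at least $n^{-\gamma/2}/2$. The fronts are large, so these vertices can serve as $S(I)$. This proves (1).

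\medskip
Thus, for some $\eta=o(1)$, we have a family of $\eta$-items as in \ref{family}, above a node that we make current. Put $N_0=\lceil rn^{-\eta}\rceil$, and keep only the $N_0$ items with the largest sets $S(I)$ (or all, if there are fewer). The union $L_0$ of their sets is still large, and
$$N_0\Delta=O(\eps n^{1-\eta}).$$
Forbid the neighbours of the bodies of their copies of $J$.

The {\em cost} of a vertex $z$ for an item is the number of vertices in the fronts of that item that $z$ does not spare. For each item, the sum of the costs of the vertices of the current node is at most $h\Delta n$. Consequently, given at most $N$ items, at most $\sqrt\eps\,n$ vertices of the current node have cost more than $hN\Delta/\sqrt\eps$ for one of them.

We shall construct levels $L_1,\dots,L_s$, giving each vertex of $L_i$ a neighbour in $L_{i-1}$ as its parent. The items form level $-1$, and $I$ is the parent of the vertices in $S(I)$. Every vertex counts as its own ancestor. Let $\tau=\lceil n^{1/s}\rceil$.

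\claim{2}{Once $L_i$ is constructed, it has a subset $L_i^*$ of size at least $|L_i|/((i+2)\tau)$ such that, at each of the levels $-1,\dots,i$, if $L_i$ has $a$ ancestors then $L_i^*$ has at most $\lceil a/\tau\rceil$.}

Order $L_i$ so that the descendants of any one ancestor are consecutive. For each level, split this order into at most $\tau$ intervals, each with at most $\lceil a/\tau\rceil$ ancestors at that level. The common refinement has at most $(i+2)\tau$ intervals, and we take the largest. This proves (2).

\medskip
Put $N_i=\lceil N_0/\tau^i\rceil$. Forbid the vertices of cost more than $hN_0\Delta/\sqrt\eps$ for some item, and dress $L_0$. Then do the following for $i=1,\dots,s$.
\begin{itemize}
\item Take $L_{i-1}^*$ from (2). At most $N_i$ items are its ancestors. Forbid the vertices of cost more than $hN_i\Delta/\sqrt\eps$ for one of these items.
\item We have $|L_{i-1}^*|\ge n^{1-1/s-o(1)}>Kn^{1-c}$. So by \ref{selective}, some $R\subseteq L_{i-1}^*$ covers a large set $L_i$ of new vertices, and $N(R)$ is thin for the next node. Choose the parents in $R$, forbid $N(R)$, and dress $L_i$.
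\end{itemize}
The forbidding ensures that the ancestors of any vertex of $L_i$, with their witnesses, form a tail of length $i+1$ at $x_p$ on the copy of the corresponding item.

By (2), $L_s$ has at most $\lceil n/\tau^{s-i}\rceil\le\tau^i$ ancestors at level $i$, for $0\le i\le s$. In particular it has just one ancestor $u$ at level $0$. Let $I$ be the item with $u\in S(I)$. Forbid the neighbours of the interiors of the $p-1$ ports of $I$, and apply \ref{fork} to $L_s$. This gives a port of length $s+2$ at $x_p$, with a large front $A$ and a light interior. By \ref{shrink}, we can shrink $A$, keeping it large, so that the interior $Z$ satisfies $|Z|\le rn^{-\eta}$.

\claim{3}{The total cost for $I$ of the vertices of $Z\setminus\{u\}$ is $O(\sqrt\eps\,n^{1-\eta})$.}

First let $N_i>1$, so that $N_i\le2N_0/\tau^i$. The vertices of $Z\setminus\{u\}$ that belong to $L_i$, or to witnesses for vertices of $L_i$, number $O(\tau^i)$. Each has cost at most $hN_i\Delta/\sqrt\eps$, so their total cost is $O(N_0\Delta/\sqrt\eps)$. Every other vertex of $Z\setminus\{u\}$, including those supplied by \ref{fork}, was chosen after $N_i$ had reached $1$ (note that $N_s=1$). So it has cost at most $h\Delta/\sqrt\eps$, and these vertices contribute $O(|Z|\Delta/\sqrt\eps)$. Both $N_0\Delta$ and $|Z|\Delta$ are $O(\eps n^{1-\eta})$. This proves (3).

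\medskip
Since $u$ spares at least $n^{1-\eta}$ vertices of each old front, (3) shows that at least $n^{1-\eta}/2$ vertices of each old front are spared by all of $Z$. Restrict the old ports to these vertices. Now $Z$ is anticomplete to the old fronts and interiors, and $A$ is anticomplete to the old interiors. Also, $A$ was chosen inside a node that the old fronts are above, so it is disjoint from them, and each of their vertices has at most $\Delta$ neighbours in $A$. Hence the $p$ ports are compatible. This proves \ref{ports}.\bbox

\section{$s$-buildable graphs}

By \ref{leaf}, surplus length in an added path can be absorbed by first attaching a pendant path. So in each of the next three results it suffices to treat paths of exactly the stated length. In each proof $\cD,Y,F$ are given.

\begin{thm}\label{handle}
If $\alpha<1$, then adding a path of length at least $2s+6$ preserves availability.
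\end{thm}
\Proof By \ref{ports}, take a copy with compatible ports of length $s+2$ at the two ends of the path. Forbid the neighbours of the body and of both interiors, and apply \ref{join} to the two fronts. If $v,v'$ are adjacent, use the longer tail to $v$ and the shorter tail to $v'$. Otherwise use both shorter tails and $z$. Either way we add a path of length $2s+6$ and obtain a $\cD$-copy. This proves \ref{handle}.\bbox

\begin{thm}\label{cut}
Suppose that $\alpha<1$, and let $J,J'$ be available. For $1\le i\le p$, let $x_i\in V(J)$ and $y_i\in V(J')$. Take the disjoint union of $J,J'$, and for each $i$ add a path of length at least $s+5$ between $x_i,y_i$. The resulting graph is available.
\end{thm}
\Proof By \ref{ports}, take a $\cD$-copy of $J$ with compatible ports of length $s+2$ at $x_1,\dots,x_p$, above a node $Y_1$. Let the fronts be $X_1,\dots,X_p$. Let $F_1$ consist of $F$, the neighbours of the body and of the interiors, and the vertices of $Y_1$ with more than $\Delta/\sqrt\eps$ neighbours in some front. There are at most $p\sqrt\eps\,n$ vertices of the last kind, so $F_1$ is thin for $Y_1$.

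Let $\cE$ be a list and $0\le q\le p$. An {\em $(\cE,q)$-link} is an $\cE$-copy of a graph obtained from $J'$ by attaching a pendant path of length two or three at each of $y_1,\dots,y_q$, except that the $i$th path ends at a vertex $v_i\in X_i$, and $v_i$ is given no witnesses.

\claim{1}{For all $q\le p$, all $\cE$, and all $F'\supseteq F_1$ thin for $Y_1$, there is an $(\cE,q)$-link above a node below $Y_1$ that lies, apart from $v_1,\dots,v_q$, in $Y_1\setminus F'$.}

For $q=0$ this is the availability of $J'$, and we proceed by induction. Apply \ref{family} as in the proof of \ref{free}, with links in place of copies. We obtain at most $r$ such $(\cE,q-1)$-links and a large set $X\subseteq Y_1\setminus F'$, all above one node, such that each $u\in X$ is a free neighbour of $y_q$ in one of the links. Forbid $F'$ and the neighbours of their bodies, and dress $X$ using $\cE$.

For $u\in X$, let $T(u)$ consist of the body of its link and the witnesses for $u$. By \ref{shrink} with $b=\lceil n/|X_q|\rceil$, we may assume that $Z=\bigcup_{u\in X}T(u)$ has size $O(r/b)$. Each vertex of $Z$ is in $Y_1\setminus F_1$ or in one of $X_1,\dots,X_{q-1}$, and so has at most $\Delta/\sqrt\eps$ neighbours in $X_q$. Hence
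$$|N(Z)\cap X_q|=O\bigl(r\Delta/(b\sqrt\eps)\bigr)=O(\sqrt\eps\,|X_q|).$$
Forbid $N(Z)$, and apply \ref{join}, with list $\cE$, to the large sets $X$ and $X_q\setminus N(Z)$. This extends one of the links by a path $y_quv_q$ or $y_quzv_q$, and so proves (1).

\medskip
Take a $(\cD,p)$-link from (1), with $F'=F_1$. For each $i$, if its $i$th path has length two, add the tail of length $s+3$ from $x_i$ to $v_i$. Otherwise add the tail of length $s+2$. By compatibility and the choice of $F_1$, the result is a $\cD$-copy of the required graph. This proves \ref{cut}.\bbox

When $\alpha=1$ the cost count in \ref{ports} has no room to work, but a direct argument gives more.

\begin{thm}\label{dense}
If $\alpha=1$, then adding a path of length at least five preserves availability.
\end{thm}
\Proof Let $J$ be available, and let the path have ends $x,y$. Here $r=n^{o(1)}$, so a light set has only $n^{o(1)}$ subsets of any bounded size.

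Fix $\gamma>0$. Let $h$ bound the size of the body of a $\cD$-copy of $J$ together with one set $T(v)$ of a port of length two. Apply \ref{free} with $(h,\gamma)$ appended to $\cD$. Since $r=n^{o(1)}$, in one of the copies $x$ has a large set of free neighbours. Forbid the neighbours of its body. Using the list $\cD$, dress this large set and apply \ref{fork}. We obtain a port of length two at $x$, with a large front $A$ and a light interior. By shrinking $A$, we may assume that $T(v)$ is the same set $Z$ for all $v\in A$.

Now discard the extra witnesses. The one for $y$ shows that $y$ has a set $X$ of at least $\Delta n^{-\gamma}\ge n^{1-2\gamma}$ free neighbours that are anticomplete to $Z$. They lie in its star, and so are not in $A$. By diagonalizing, we obtain such a configuration, in $Y\setminus F$ and above a node below $Y$, in which both $A$ and $X$ are large.

Forbid the neighbours of the body and of $Z$. Forbid also the vertices of the current node with more than $\sqrt\eps\,|A|$ neighbours in $A$; there are at most $\Delta/\sqrt\eps\le\sqrt\eps\,n$ of these. Dress $X$, and shrink it, keeping it large, so that all its vertices have the same witness sets. Deleting the neighbours of these sets from $A$ removes only $O(\sqrt\eps\,|A|)$ vertices.

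Apply \ref{join} to $A$ and $X$. If $v,v'$ are adjacent, use the tail of length three to $v$, followed by $v'$ and $y$. Otherwise use the tail of length two, followed by $z$, $v'$ and $y$. Either way we add a path of length five and obtain a $\cD$-copy. This proves \ref{dense}.\bbox

We can now complete the proof of \ref{key}, which we restate:

\begin{thm}\label{key2}
Let $s\ge2$ be an integer and $1/s<c<1$. Every $s$-buildable graph is $c$-unavoidable.
\end{thm}
\Proof Suppose that $H$ is a counterexample, and take $G$ and its hierarchy as in Sections 4 and 5. The one-vertex graph is available by \ref{leaf}. If $\alpha<1$, the three operations preserve availability by \ref{leaf}, \ref{handle} and \ref{cut}. If $\alpha=1$, they do so by \ref{leaf} and \ref{dense}, since all the added paths have length at least five. Thus $H$ is available. Taking $Y$ to be the root and $F=\emptyset$, we find an induced copy of $H$ in $G$, a contradiction. This proves \ref{key2}, and hence \ref{main} and \ref{sub}.\bbox

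\begin{thebibliography}{99}
\bibitem{AK} N. Alon and N. Kahale, ``Approximating the independence number via the $\vartheta$-function'', {\em Math. Programming} {\bf 80} (1998), 253--264.
\bibitem{pure3} M. Chudnovsky, J. Fox, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. III. Sparse graphs with no polynomial-sized anticomplete pairs'', {\em J. Graph Theory} {\bf 95} (2020), 315--340.
\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear anticomplete pairs'', {\em Advances in Math.} {\bf 375} (2020), 107396.
\bibitem{FS} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures \& Algorithms} {\bf 38} (2011), 68--99.
\bibitem{KS} M. Krivelevich and B. Sudakov, ``Pseudo-random graphs'', {\tt arXiv:math/0503745}.
\bibitem{rodl} V. R\"odl, ``On universality of graphs with uniformly distributed edges'', {\em Discrete Math.} {\bf 59} (1986), 125--134.
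\bibitem{pure5} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. V. Excluding some long subdivision'', {\em Combinatorica} {\bf 43} (2023), 571--593.
\bibitem{pure6} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VI. Excluding an ordered tree'', {\em SIAM J. Discrete Math.} {\bf 36} (2022), 170--187.
\bibitem{pure7} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VII. Homogeneous submatrices in $0/1$-matrices with a forbidden submatrix'', {\tt arXiv:2101.03537}.
\bibitem{pure8} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VIII. Excluding a sparse graph'', {\em Combinatorica} {\bf 44} (2024), 1267--1295, {\tt arXiv:2201.04062}.
\end{thebibliography}
\end{document}
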